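\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\1{{\bf 1}}
\def\sL{{\cal L}}
\def\sM{{\cal M}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\title{\Large\bf H\"older regularity for spatially inhomogeneous nonlocal equations: a proof without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bae's interior H\"older estimate for fully nonlinear integro-differential equations whose kernels are only measurable and have weak scaling near the diagonal. The proof examines one maximum point of $u(x)-u(y)-A(|x|^2+|y|^2)^{\alpha/2}$. It uses no growth lemma, no Harnack inequality and no induction over scales. It also shows that the H\"older exponent does not depend on the large jumps.
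\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 35B65, 47G20, Secondary 35D40.

\noindent{\bf Keywords and phrases:} nonlocal operators, fully nonlinear equations, H\"older continuity, viscosity solutions, doubling of variables

\section{Introduction}\label{S:intro}

Solutions of uniformly elliptic equations in non-divergence form are H\"older continuous even if the coefficients are only measurable. For differential operators this is the theorem of Krylov and Safonov \cite{KS}. For jump operators, Bass and Levin \cite{BL} and Bass and Kassmann \cite{BK} gave probabilistic proofs, and Silvestre \cite{S06} gave an analytic one. Caffarelli and Silvestre \cite{CS} then obtained estimates for fully nonlinear equations that remain uniform as the order tends to two.

Kernels that are not comparable to a power have been studied, under various assumptions, in \cite{Bae, KM, KKL, KL, Ki}. Our subject is the theorem of Bae \cite{Bae}. It allows non-symmetric kernels and asks nothing of the large jumps except a bound on their total mass.

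We write $B(x,r)$ for an open ball, $|E|$ and $\1_E$ for the Lebesgue measure and the indicator function of a set $E$, $a\wedge b:=\min\{a,b\}$ and $a_+:=\max\{a,0\}$.

Let $J(x,y)\ge0$ be a measurable function of $x\ne y$ in $\R^d$. Assume that, for some $r_0>0$,
\begin{equation}\label{e:tail}
M_0:=\sup_{x\in\R^d}\int_{|h|\ge r_0}J(x,x+h)\,dh<\infty
\end{equation}
and
\begin{equation}\label{e:J}
J(x,x+h)=\frac{f(|h|^{-1})}{|h|^d}\qquad\text{for }\ 0<|h|<r_0 .
\end{equation}
Here $f:[0,\infty)\to[0,\infty)$ is non-decreasing, and there are $a_1,a_2>0$ and $\delta_1,\delta_2\in(0,2)$ with
\begin{equation}\label{e:wsc}
a_1s^{\delta_1}\le\frac{f(st)}{f(t)}\le a_2s^{\delta_2}\qquad\text{for }\ s\ge1,\ t\ge 1/r_0 .
\end{equation}
A typical example is $f(t)=t^\sigma\ln(e+t)$ with $0<\sigma<2$.

Fix $0<\lambda\le\Lambda$. The class $\sL$ consists of the operators
\begin{equation}\label{e:L}
L_Ku(x):=\int_{\R^d}\Big(u(x+h)-u(x)-\nabla u(x)\cdot h\,\1_{\{|h|<r_0\}}\1_{\{\delta_2\ge1\}}\Big)K(x,x+h)\,dh
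\end{equation}
with $K$ measurable and $\lambda J\le K\le\Lambda J$. The subclass $\sL_{sym}$ is defined by the further condition $K(x,x+h)=K(x,x-h)$. To treat all orders together, put
$$
\sL_*:=\begin{cases}\sL&\text{if }\delta_1>1\text{ or }\delta_2<1,\\ \sL_{sym}&\text{if }\delta_1\le1\le\delta_2,\end{cases}
\qquad
\sM^+u:=\sup_{L\in\sL_*}Lu,\qquad \sM^-u:=\inf_{L\in\sL_*}Lu .
$$

We prove the following form of \cite[Theorem 1.1]{Bae}. Viscosity solutions are defined in Section \ref{S:vis}.

\begin{thm}\label{thm1}
Suppose that \eqref{e:tail}--\eqref{e:wsc} hold. Let $z_0\in\R^d$ and $r>0$, and let $u:\R^d\to\R$ be a bounded measurable function satisfying
$$
\sM^+u\ge0\quad\text{and}\quad\sM^-u\le0\qquad\text{in }B(z_0,r)
$$
in the viscosity sense. Then
$$
|u(x)-u(y)|\le C\,\|u\|_\infty\Big(\frac{|x-y|}{r\wedge r_0}\Big)^{\alpha}\qquad\text{for }\ x,y\in B(z_0,r/2).
$$
The exponent $\alpha\in(0,1)$ depends only on $d,\lambda,\Lambda,a_1,a_2,\delta_1,\delta_2$. The constant $C$ depends only on these and on $M_0/f(r_0^{-1})$.
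\end{thm}

In \cite{Bae} the exponent may also depend on $r_0$, $f(r_0^{-1})$ and $M_0$. The number $M_0$ is not listed in the statement there, but it is fixed throughout that paper and enters its constants. We show in Section \ref{S:ex} that $C$ must depend on it.

The analytic proofs known to us for such rough kernels have two stages. In \cite{S06}, and in \cite{Bae, KM} which follow it, a bump function is first used to prove a growth lemma for subsolutions that are non-positive on a set of substantial measure. This lemma is then applied inductively on shrinking balls. At each step one chooses between $u$ and $-u$, renormalizes, and checks a growth bound outside the current ball. The shortest variant we know replaces the growth lemma by a weak Harnack inequality with a direct proof \cite{S14}; see also the book \cite{FR} and the recent paper \cite{KSS}. It still needs the induction.

We replace both stages by one use of the maximum principle. To estimate $u$ at the origin, we maximize
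$$
u(x)-u(y)-A\big(|x|^2+|y|^2\big)^{\alpha/2}.
$$
Suppose the maximum is positive, and let $H$ be the value of the subtracted term at a maximum point $(x,y)$. At the scale $\rho=(|x|^2+|y|^2)^{1/2}$ this term varies only by $O(\alpha H)$. Apart from the effect of large jumps, the equation then says that $u(x)$ lies at most $O(\alpha H)$ above the average of $u$ over $\{2\rho<|z|<3\rho\}$. It also says that $u(y)$ lies at most $O(\alpha H)$ below the same average. For small $\alpha$ this contradicts $u(x)-u(y)>H$.

Proving regularity by doubling the variables is the method of Ishii and Lions \cite{IL}, brought to nonlocal equations by Barles, Chasseigne and Imbert \cite{BCI}. Closely related are the coupling method, used for jump operators by Luo and Wang \cite{LW}, and the comparison argument of Luiro and Parviainen \cite{LP} for stochastic games. The results of \cite{BCI, LW} require the kernels to be continuous in $x$. Here the two variables are moved one at a time, so we need neither this continuity nor a Jensen--Ishii lemma. Also, our penalty measures the distance to a point rather than to the diagonal, which makes a cut-off function unnecessary.

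Two further ideas come from Silvestre \cite{S06, S14}: the integral term at a contact point controls the gap between a solution and its barrier, and a small exponent controls the tails. The three cases for the gradient term are handled as in \cite{Bae}. We are not aware of an earlier proof that combines these ideas as we do. As in \cite{S06, Bae}, the estimate is not uniform as $\delta_2\to2$.

Section \ref{S:vis} contains the definition of solutions. Section \ref{S:pf} contains the whole proof, which quotes no other result. Section \ref{S:ex} gives the example concerning $M_0$.

The constants $c_1,c_2,C_1$ below are positive and depend only on $d,\lambda,\Lambda,a_1,a_2,\delta_1,\delta_2$. The area of the unit sphere is $\omega_d$, and $\|u\|_\infty:=\sup_{\R^d}|u|$.

\section{Preliminaries: Viscosity solutions}\label{S:vis}

We use the notion of solution from \cite{CS, Bae}, except that semicontinuity is required only inside the domain.

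\begin{defn}\label{d:vis}
Let $D\subset\R^d$ be open, and let $u:\R^d\to\R$ be bounded, measurable and upper semicontinuous in $D$. A test function at $x\in D$ is a function $v$ with $v(x)=u(x)$ for which there is a neighborhood $N\subset D$ of $x$ such that
$$
v\in C^2(N),\qquad v>u\ \text{ in }N\setminus\{x\},\qquad v=u\ \text{ outside }N .
$$
We say that $\sM^+u\ge0$ in $D$ if $\sM^+v(x)\ge0$ for every $x\in D$ and every test function $v$ at $x$. We say that $\sM^-u\le0$ in $D$ if $\sM^+(-u)\ge0$ in $D$.
\end{defn}

Since $\sM^-v=-\sM^+(-v)$, the last condition is the usual definition by test functions from below. In Theorem \ref{thm1}, both $u$ and $-u$ are therefore subsolutions, and $u$ is continuous in $B(z_0,r)$.

\section{The proof of Theorem \ref{thm1}}\label{S:pf}

We first record two elementary integrals (compare \cite[Lemma 3.1]{Bae}).

\begin{lemma}\label{l:int}
For $x\in\R^d$ and $0<\rho\le r_0$,
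\begin{align}
\int_{|h|<\rho}\Big(\frac{|h|}{\rho}\Big)^qJ(x,x+h)\,dh&\le\frac{\omega_da_2}{q-\delta_2}\,f(\rho^{-1})&&\text{if }q>\delta_2,\label{e:in}\\
\int_{\rho\le|h|<r_0}\Big(\frac{|h|}{\rho}\Big)^qJ(x,x+h)\,dh&\le\frac{\omega_d}{a_1(\delta_1-q)}\,f(\rho^{-1})&&\text{if }q<\delta_1.\label{e:out}
\end{align}
\end{lemma}

\pf In polar coordinates with $|h|=s\rho$, we are integrating $\omega_d\,s^{q-1}f((s\rho)^{-1})\,ds$. By \eqref{e:wsc}, $f((s\rho)^{-1})$ is at most $a_2s^{-\delta_2}f(\rho^{-1})$ for $s\le1$, and at most $a_1^{-1}s^{-\delta_1}f(\rho^{-1})$ for $1\le s\le r_0/\rho$. Integrate in $s$. \qed

Set
$$
\beta:=\delta_1/2\in(0,1),\qquad E_\rho:=\{z:2\rho<|z|<3\rho\},\qquad m_\rho(u):=\frac1{|E_\rho|}\int_{E_\rho}u(z)\,dz .
$$
The next lemma is the only place where the equation is used. It says that a subsolution satisfies an approximate mean value inequality wherever it is touched from above by a flat barrier.

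\begin{lemma}\label{l:mean}
There is $C_1\ge1$ with the following property. Let $0<\rho\le r_0/4$, $|x|\le\rho$ and $\|u\|_\infty\le1/2$, and let $\sM^+u\ge0$ in an open set containing $B(x,\rho)$. Suppose that, for some $\kappa>0$ and some $p\in\R^d$ with $|p|\le1$,
\begin{equation}\label{e:flat}
u(x+h)-u(x)\le
\begin{cases}
\kappa\Big(\dfrac{p\cdot h}{\rho}+\dfrac{|h|^2}{2\rho^2}\Big)&\text{for }|h|<\rho,\\[3mm]
\kappa\,(|h|/\rho)^\beta&\text{for }|h|\ge\rho .
\end{cases}
\end{equation}
Then
$$
u(x)-m_\rho(u)\le C_1\Big(\kappa+\frac{M_0}{f(\rho^{-1})}\Big).
$$
\end{lemma}

\pf Let $v(x+h):=u(x)+\kappa(p\cdot h/\rho+|h|^2/\rho^2)$ for $|h|<\rho$, and let $v:=u$ elsewhere. By \eqref{e:flat}, $v$ is a test function at $x$, and
$$
w(z):=u(x)-u(z)+\kappa\big(|z-x|/\rho\big)^\beta\ge0\qquad\text{for }|z-x|\ge\rho .
$$
Take any $L_K\in\sL_*$ and abbreviate $K(x,x+h)$ to $K$. By \eqref{e:L},
$$
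L_Kv(x)=\kappa(I_1+I_2)+I_3-I_4,
$$
where
\begin{align*}
I_1&:=\int_{|h|<\rho}\Big(\frac{|h|}\rho\Big)^2K\,dh+\int_{\rho\le|h|<r_0}\Big(\frac{|h|}\rho\Big)^\beta K\,dh,\\
I_2&:=\int_{|h|<r_0}\big(\1_{\{|h|<\rho\}}-\1_{\{\delta_2\ge1\}}\big)\frac{p\cdot h}{\rho}\,K\,dh,\\
I_3&:=\int_{|h|\ge r_0}\big(u(x+h)-u(x)\big)K\,dh,\qquad
I_4:=\int_{\rho\le|h|<r_0}w(x+h)\,K\,dh .
\end{align*}

Lemma \ref{l:int} bounds $I_1$, because $2>\delta_2$ and $\beta<\delta_1$. If $\delta_2<1$, then \eqref{e:in} with $q=1$ bounds $I_2$. If $\delta_2\ge1$, only the region $\rho\le|h|<r_0$ contributes to $I_2$. In that case either $\delta_1>1$ and \eqref{e:out} with $q=1$ applies, or $K$ is even in $h$ and $I_2=0$. Using \eqref{e:tail} for $I_3$, we get
$$
I_1+I_2\le c_1f(\rho^{-1}),\qquad I_3\le\Lambda M_0 .
$$

For $z\in E_\rho$ we have $\rho<|z-x|<4\rho\le r_0$. Hence \eqref{e:J} and \eqref{e:wsc} give $K(x,z)\ge\lambda a_2^{-1}4^{-d-\delta_2}\rho^{-d}f(\rho^{-1})$. Since $w\ge0$, we may restrict the integral $I_4$ to $x+h\in E_\rho$, and so
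$$
I_4\ge c_2f(\rho^{-1})\,m_\rho(w)\ge c_2f(\rho^{-1})\big(u(x)-m_\rho(u)\big).
$$

None of these bounds depends on $K$. Therefore
$$
0\le\sM^+v(x)\le c_1\kappa f(\rho^{-1})+\Lambda M_0-c_2f(\rho^{-1})\big(u(x)-m_\rho(u)\big),
$$
and we can take $C_1:=\max\{1,c_1/c_2,\Lambda/c_2\}$. \qed

\noindent{\bf Proof of Theorem \ref{thm1}.}
We may assume $\|u\|_\infty=1/2$. Fix a point of $B(z_0,r/2)$ and, by translating $u$ and the kernels, take it to be the origin. Put
$$
R:=\frac{r\wedge r_0}{4},\qquad\alpha:=\frac{\beta}{4C_1},\qquad A:=1+\frac{4C_1M_0}{a_1f(r_0^{-1})} .
$$
Note that $B(0,2R)\subset B(z_0,r)$. Writing $|(x,y)|:=(|x|^2+|y|^2)^{1/2}$, we claim that
\begin{equation}\label{e:claim}
\Psi(x,y):=u(x)-u(y)-A\Big(\frac{|(x,y)|}{R}\Big)^\alpha\le0\qquad\text{for all }x,y\in\R^d .
\end{equation}
Setting one variable equal to $0$ then gives $|u(x)-u(0)|\le A(|x|/R)^\alpha$, which is the theorem with $C=8A$.

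Suppose that \eqref{e:claim} fails. The function $\Psi$ is continuous where $|(x,y)|\le R$. It is non-positive at the origin and, since $A\ge1$, wherever $|(x,y)|\ge R$. So it has a positive global maximum at a point $(x,y)$ with $\rho:=|(x,y)|\in(0,R)$. Put $H:=A(\rho/R)^\alpha$, so that $u(x)-u(y)>H$.

For $h\in\R^d$ let $t:=|(x+h,y)|/\rho$. The inequality $\Psi(x+h,y)\le\Psi(x,y)$ and the concavity of $s\mapsto s^{\alpha/q}$ give
$$
u(x+h)-u(x)\le H(t^\alpha-1)\le\frac{\alpha H}{q}\,(t^q-1)\qquad\text{for every }q\ge\alpha .
$$
We use this with $q=2$ and with $q=\beta$, noting that
$$
t^2-1=\frac{2x\cdot h+|h|^2}{\rho^2},\qquad t^\beta-1\le\Big(1+\frac{|h|}\rho\Big)^\beta-1\le\Big(\frac{|h|}\rho\Big)^\beta .
$$
Thus $u$ satisfies \eqref{e:flat} at $x$, with $\kappa:=\alpha H/\beta=H/(4C_1)$ and $p:=\beta x/\rho$. In the same way, $\Psi(x,y+h)\le\Psi(x,y)$ shows that $-u$ satisfies \eqref{e:flat} at $y$, with the same $\kappa$ and with $p:=\beta y/\rho$.

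The balls $B(x,\rho)$ and $B(y,\rho)$ lie in $B(0,2R)$, so Lemma \ref{l:mean} applies to $u$ at $x$ and to $-u$ at $y$. When we add the two conclusions, the averages cancel:
$$
H<u(x)-u(y)\le\frac H2+\frac{2C_1M_0}{f(\rho^{-1})} .
$$
Hence $Hf(\rho^{-1})<4C_1M_0$. On the other hand, $\rho<R<r_0$ and $\alpha<\delta_1$, so \eqref{e:wsc} gives
$$
Hf(\rho^{-1})\ge A\Big(\frac\rho R\Big)^\alpha a_1\Big(\frac{r_0}\rho\Big)^{\delta_1}f(r_0^{-1})\ge Aa_1f(r_0^{-1})>4C_1M_0 .
$$
This contradiction proves \eqref{e:claim}. \qed

\section{Example: The role of the large jumps}\label{S:ex}

We show that the constants in Theorem \ref{thm1} cannot both be independent of $M_0$, even for linear equations with symmetric kernels. Take $r=r_0=1$ and $z_0=0$, and fix $f$, $\lambda$ and $\Lambda$. For $n\ge4$ define
$$
u_n(x):=\begin{cases}\frac12\sin(nx_1)&\text{if }|x|<2,\\ 1&\text{if }2\le|x|<5,\\ -1&\text{if }|x|\ge5 .\end{cases}
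$$
For $|x|<1$, the jumps of length less than $1$ contribute
$$
g_n(x):=\frac12\int_{|h|<1}\big(u_n(x+h)+u_n(x-h)-2u_n(x)\big)\frac{f(|h|^{-1})}{|h|^d}\,dh .
$$
Each $g_n$ is bounded, by \eqref{e:in} with $q=2$. We cancel it with large jumps.

Let $S_+:=\{3<|h|<4\}$ and $S_-:=\{6<|h|<7\}$, so that $u_n(x+h)=\pm1$ for $|x|<1$ and $h\in S_\pm$. Define $J_n(x,x+h)$ by \eqref{e:J} for $|h|<1$. For $|h|\ge1$ set it equal to $0$ if $|x|\ge1$, and to
$$
\frac{(-g_n(x))_+}{1-u_n(x)}\,\frac{\1_{S_+}(h)}{|S_+|}+\frac{(g_n(x))_+}{1+u_n(x)}\,\frac{\1_{S_-}(h)}{|S_-|}\qquad\text{if }|x|<1 .
$$
Then $J_n$ is even in $h$ and satisfies \eqref{e:tail} with $M_0\le2\sup|g_n|$. For $K:=\lambda J_n$ we have
$$
L_Ku_n=\lambda\big(g_n+(-g_n)_+-(g_n)_+\big)=0\qquad\text{in }B(0,1).
$$
A test function $v$ for $\pm u_n$ at $x\in B(0,1)$ lies above $\pm u_n$ and has the same value and gradient at $x$. Thus $L_Kv(x)\ge0$, and $u_n$ satisfies the hypotheses of Theorem \ref{thm1} with $J=J_n$.

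However, $\|u_n\|_\infty=1$, while the values of $u_n$ at the points $0$ and $(\frac{\pi}{2n},0,\dots,0)$ of $B(0,1/2)$ differ by $1/2$. So no H\"older estimate holds uniformly in $n$, although all the data other than $M_0$ are fixed.

\end{document}
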